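# Symplectic invariance of the q-Weyl algebra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Weyl algebra $D_n(R)=R\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ has many symmetries that do not come from changes of the variables $x_i$. The symplectic group acts on it, as do the partial Fourier transforms and the shears
$$S_i:\ x_i\mapsto\partial_i,\ \ \partial_i\mapsto -x_i,\qquad\qquad T_F:\ \partial_j\mapsto\partial_j+\frac{\partial F}{\partial x_j}\quad(F\in R[x]).$$
The $S_i$ and $T_F$ generate the *tame group* $G_n(R)$. Using the center of the Weyl algebra modulo large primes, Belov-Kanel and Kontsevich [BK] proved that the same formulas identify $G_n(\mathbf C)$ with a group of polynomial symplectomorphisms. We write $g\mapsto g^{\rm cl}$ for this identification. Backelin [Ba] proposed to obtain it instead from the centers of $q$-deformed Weyl algebras at roots of unity.

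Put $h=q-1$. The *$q$-Weyl algebra* $A_n(R)$ is the $h$-adically complete $R[[h]]$-algebra with generators $x_i,y_i$ and relations
$$y_ix_i-qx_iy_i=1,$$
where generators with different indices commute. Over $\mathbf Q$ this deformation of $D_n$ is trivial. Over $\mathbf Z[1/N]$ or $\mathbf Z_p$ it is not. There the Hochschild cohomology groups $HH^1$ and $HH^2$ of $D_n$ are infinite torsion groups, and they can obstruct the lifting of symmetries.

Modules over $A_n$ are modules with flat $q$-connection on affine space. Scholze conjectured that the category of modules with flat $q$-connection is independent of coordinates [Sc, Conjecture 7.5]. After $p$-completion, coordinate independence is known for the cohomology [BS] and for quasi-nilpotent $q$-connections ([Ch], see also [MT]). Sheared prismatization is designed to remove such nilpotence conditions [Bh, Remark 5.1.12]. These statements concern symmetries that preserve the projection $T^*\mathbf A^n\to\mathbf A^n$. The Fourier transform preserves neither this projection nor quasi-nilpotence. A quantization that is functorial for restricted symplectic maps is constructed in [BKTV], but it is a different deformation and lives in characteristic $p$. So the symplectic counterpart of Scholze's conjecture remains:

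> *Does the action of the symplectic group, or of the whole group $\operatorname{Aut}(D_n)$, on $D_n$-modules lift to an action on $A_n$-modules?*

We recall this question being attributed to Kontsevich, but we know of no written source for it and of no earlier answer. We answer both parts over $\mathbf Z[1/2]$. See Definition 2.1 for the meaning of a lift, and Theorems 4.2 and 4.3 for the precise statements.

**Theorem 1.1.** *Let $R$ be a subring of $\mathbf Q$ containing $1/2$, or let $R=\mathbf Z_p$ with $p$ odd. The action of $G_n(R)$ on $D_n(R)$-modules lifts to an $R[[h]]$-linear action on the category of $A_n(R)$-modules.*

*Let $p$ be a prime that is not invertible in $R$, and let $\zeta\ne1$ be a root of unity of $p$-power order. Then the center of $A_n(\mathbf Z_p)$ at $q=\zeta$ has coordinates in which every $g\in G_n(R)$ acts exactly by $g^{\rm cl}$. This property determines the lift of each $g$ up to an inner automorphism.*

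**Corollary 1.2.** *For such $R$, the affine symplectic group $\operatorname{Sp}_{2n}(R)\ltimes R^{2n}$ acts on the category of $A_n(R)$-modules, lifting its action at $q=1$.*

For the whole automorphism group the answer is negative.

**Theorem 1.3.** *Let $R$ be $\mathbf Z_p$ or a subring of $\mathbf Q$, and suppose that some prime $\ge7$ is not invertible in $R$. If $n\ge2$ or $1/2\in R$, the action of $\operatorname{Aut}(D_n(R))$ does not lift, even if the associativity constraint is dropped.*

Theorem 1.3 includes $R=\mathbf Z$ when $n\geq 2$. We do not decide whether Corollary 1.2 holds without inverting $2$.

The proof of Theorem 1.1 rests on a rigidity statement: an automorphism of the deformation is inner as soon as it fixes the centers at all the roots of unity above. We construct lifts of $T_F$ and $S_i$ that act on all these centers by the classical formulas. Every classical relation then holds up to an inner automorphism, without our needing a presentation of $G_n(R)$. A scalar obstruction to associativity remains. We show that it is invariant under polynomial homotopies, which reduces it to the linear group, where it is killed by $4$.

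Section 2 sets up the algebras and groups and computes centers. Section 3 proves the rigidity statement and constructs the lifts over $\mathbf Z_p$. Section 4 combines the primes and proves the two theorems.

## 2. Preliminaries

*Notation and Terminology.*

- $R$ is a subring of $\mathbf Q$ or is $\mathbf Z_p$. We put $K=R\otimes\mathbf Q$, and $\Sigma$ is the set of primes not invertible in $R$.
- $\Lambda=R[[h]]$, $q=1+h$ and $[a]=(q^a-1)/h$.
- $\operatorname{Ad}(u)$ is conjugation by $u$.
- For a $p$-complete ring $\mathcal O$ and commuting variables $X$, $\mathcal O\langle X\rangle$ is the $p$-completed polynomial ring.
- Automorphisms are linear over the evident base ring. Generators not mentioned in a formula are fixed.

### 2.1. The $q$-Weyl algebra

Let $W=D_n(K)[[h]]$. It is a domain with center $K[[h]]$, and it acts faithfully on $K[x][[h]]$. Put
$$\theta_i=x_i\partial_i,\qquad \gamma_i=q^{\theta_i},\qquad y_i=\sum_{j\ge1}\frac{h^{j-1}}{j!}\,x_i^{j-1}\partial_i^j .$$
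Thus $\gamma_i$ is the substitution $x_i\mapsto qx_i$, and $y_i$ sends $x_i^a$ to $[a]x_i^{a-1}$. We have
$$y_ix_i-qx_iy_i=1,\qquad \gamma_i=1+hx_iy_i=[y_i,x_i],\qquad \gamma_ix_i=qx_i\gamma_i,\qquad y_i\gamma_i=q\gamma_iy_i.$$

Since $y_i\equiv\partial_i \pmod h$, every element of $W$ is uniquely a sum $\sum c_{ab}x^ay^b$ with $c_{ab}\in K[[h]]$ tending to zero $h$-adically. We identify $A=A_n(R)$ with the subalgebra where all $c_{ab}$ lie in $\Lambda$. Then $A\cap hW=hA$ and $A/hA=D_n(R)$, and $A$ preserves $R[x][[h]]$. For $p\in\Sigma$, automorphisms of $A$ extend to $A_n(\mathbf Z_p)$ by completed base change.

### 2.2. Lifts of group actions

**Definition 2.1.** Let $H\subset\operatorname{Aut}(D_n(R))$ be a subgroup. An *outer lift* of $H$ consists of automorphisms $\alpha_g$ of $A$ reducing to $g\in H$, and elements $u_{g,g'}\in1+hA$, such that
$$\alpha_g\alpha_{g'}=\operatorname{Ad}(u_{g,g'})\,\alpha_{gg'}.$$
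It is *coherent* if moreover $u_{g,g'}\,u_{gg',g''}=\alpha_g(u_{g',g''})\,u_{g,g'g''}$.

**Remark 2.2.** A coherent lift defines an action of $H$ on the category of $A$-modules. The functors twist the module structure, the $u_{g,g'}$ give the composition isomorphisms, and the last equation is associativity.

Conversely, suppose that the action on $D_n(R)$-modules is lifted to compatible linear actions on the categories of $A/h^N$-modules. By Morita theory the functors are given by invertible bimodules. Each is free of rank one on either side, on a lift of its canonical generator modulo $h$. Choosing such generators compatibly gives a coherent lift.

### 2.3. Tame groups

For a torsion-free commutative ring $B$, let $\mathcal F_n(B)$ be the free product of the additive group $\{T_F\}_{F\in B[x]}$ with the free group on $S_1,\dots,S_n$. It acts on $D_n(B)$ with image $G_n(B)$. It also acts on the polynomial ring $B[x,\xi,s]$ in $2n+1$ variables, by
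$$T_F:\ \xi_j\mapsto\xi_j+\frac{\partial F}{\partial x_j},\ \ s\mapsto s+F,\qquad\quad S_i:\ x_i\mapsto\xi_i,\ \ \xi_i\mapsto-x_i,\ \ s\mapsto s-x_i\xi_i.$$
This action preserves the contact form $ds-\sum\xi_i\,dx_i$. Let $\widehat G_n(B)$ be its image and $\mathcal R_n(B)$ its kernel. We call elements of $\mathcal R_n(B)$ *relations*.

A contact transformation fixing all $x_i$ and $\xi_i$ is $T_c$ for a constant $c\in B$. In particular, an element of $\widehat G_n(B)$ that fixes the origin is determined by its action on $B[x,\xi]$.

**Theorem 2.3** ([BK, Theorem 1]). *A word in linear symplectic transformations and shears $T_F$ acts trivially on $D_n(\mathbf C)$ if and only if it acts trivially on $\mathbf C[x,\xi]$.*

Since $K$ embeds in $\mathbf C$, this applies over $R$. It defines the automorphism $g^{\rm cl}$ of $R[x,\xi]$ for $g\in G_n(R)$, and it gives a central extension
$$1\to R\to\widehat G_n(R)\to G_n(R)\to1. \tag{1}$$

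Suppose that $1/2\in R$. As $R$ is Euclidean, the $S_i$ and the $T_F$ with $F$ a quadratic form generate $\operatorname{Sp}_{2n}(R)$. Adding the $T_F$ with $F$ linear gives $\operatorname{Sp}_{2n}(R)\ltimes R^{2n}$.

### 2.4. Centers

In this subsection $R=\mathbf Z_p$ with $p$ odd. The computations are of a familiar kind: see [SV] for $q=1$, and [Ba], [LY] for roots of unity.

Put $J_k=[p^k]=\Phi_p(q)\cdots\Phi_{p^k}(q)$. The cyclotomic factors are distinct primes of the factorial ring $\Lambda$. For $k\ge1$ we use ideals $I$ of the form $(J_k)$, $(\Phi_{p^k})$ or $(J_k,f)$, where $f$ is a nonunit coprime to $J_k$. The $h$-adic and $p$-adic topologies on $\Lambda/I$ agree, and in the third case $\Lambda/I$ is finite. Hence $A/IA$ consists of the sums $\sum c_{ab}x^ay^b$ with $c_{ab}\in\Lambda/I$ tending to zero.

**Lemma 2.4.**

1. *Such a sum is central if and only if $[a_i]c_{ab}=[b_i]c_{ab}=0$ for all $a,b,i$.*
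2. *Every central unit of $A/(J_k,f)$ lifts to a central unit of $A/J_k$.*

*Proof.* Let $e_i$ be the $i$-th unit vector. Part (1) follows from the invertibility of $\gamma_i$ and the formulas
$$[y_i,x^ay^b]=q^{-b_i}[a_i]\,x^{a-e_i}y^b\gamma_i,\qquad [x^ay^b,x_i]=q^{1-b_i}[b_i]\,x^ay^{b-e_i}\gamma_i .$$

For (2), we lift the finitely many nonzero coefficients separately. If $p^k$ divides all $a_i$ and $b_i$, there is no condition on $c_{ab}$. Otherwise the condition is $J_jc_{ab}=0$, where $p^j<p^k$ is the largest power of $p$ dividing all $a_i$ and $b_i$.

Suppose that $J_jc=J_kc'+fc''$ in $\Lambda$. Then $J_j$ divides $c''$, so $c\equiv(J_k/J_j)c'\pmod f$. The right side is killed by $J_j$ modulo $J_k$. Thus central elements lift. A lift of a unit is a unit, because $f$ is topologically nilpotent in $A/J_k$. $\square$

Let $\zeta$ have order $m=p^k>1$. Put $\mathcal O=\mathbf Z_p[\zeta]$, $\pi=\zeta-1$ and $A_\zeta=A/\Phi_m(q)$, where $q$ is identified with $\zeta$. Let $Z_\zeta$ be the center of $A_\zeta$, and put
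$$X_i=x_i^m,\qquad Y_i=y_i^m,\qquad\Gamma_i=\gamma_i^m.$$

**Lemma 2.5.** *We have $Z_\zeta=\mathcal O\langle X,Y\rangle$ and $\Gamma_i=1+\pi^mX_iY_i$. Every automorphism of $A_\zeta$ that fixes $Z_\zeta$ pointwise is inner.*

*Proof.* The first assertion is Lemma 2.4(1). Acting on monomials shows that
$$h^mx_i^my_i^m=\prod_{j=0}^{m-1}(q^{-j}\gamma_i-1).$$
As $m$ is odd, the right side becomes $\Gamma_i-1$ at $q=\zeta$.

The algebra $A_\zeta$ is free of rank $m^{2n}$ over $Z_\zeta$. We check that $A_\zeta[1/p]$ is Azumaya. A geometric fiber is a tensor product of $n$ algebras of dimension $m^2$ over an algebraically closed field $\Omega$. Each is generated by a pair $x,y$ with $\gamma$ invertible. If $x$ or $y$ is invertible, the eigenvalues of $\gamma$ on a simple module are stable under multiplication by $\zeta$, so the module has dimension at least $m$. Otherwise $x^m=y^m=0$, and $\Omega[x]/(x^m)$ is a simple module. In both cases the factor is a matrix algebra.

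The Tate algebra $Z_\zeta[1/p]$ is factorial, so its Picard group vanishes. By the Skolem–Noether theorem for Azumaya algebras, an automorphism fixing $Z_\zeta$ is $\operatorname{Ad}(u)$ with $u\in A_\zeta[1/p]^\times$. The $\pi$-adic valuation on $A_\zeta[1/p]$ is additive on products, since $A_\zeta/\pi=D_n(\mathbf F_p)$ is a domain. After scaling $u$ to have valuation zero, both $u$ and $u^{-1}$ lie in $A_\zeta$. $\square$

## 3. Roots of unity and elementary lifts

### 3.1.

We begin with the rigidity statement.

**Proposition 3.1.** *Suppose that $1/2\in R$. Let $\alpha$ be an automorphism of $A$ that is the identity modulo $h$. Assume that $\alpha$ fixes $Z_\zeta$ pointwise for every $p\in\Sigma$ and every $\zeta\neq 1$ of $p$-power order. Then $\alpha=\operatorname{Ad}(u)$ for some $u\in1+hA$.*

*Proof.* Suppose that $\alpha\equiv{\rm id}+h^N\delta\pmod{h^{N+1}}$ with $N\ge1$. Then $\delta$ is a derivation of $D_n(R)$. Derivations of $D_n(K)$ are inner, so
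$$\delta=\operatorname{ad}\Big(\sum c_{ab}x^a\partial^b\Big),$$
where the sum is finite, $c_{ab}\in K$ and $c_{00}=0$.

It suffices to show that all $c_{ab}$ lie in $R$. Indeed, $\operatorname{Ad}(1+h^N\sum c_{ab}x^ay^b)^{-1}\alpha$ is then the identity modulo $h^{N+1}$ and satisfies the same hypothesis, and the successive corrections converge. So fix $p\in\Sigma$ and extend scalars to $\mathbf Z_p$.

We first show that $\alpha$ is inner modulo $J_k$ for all $k$. The case $k=1$ is Lemma 2.5. Put $f=\Phi_{p^{k+1}}(q)$, so that
$$A/J_{k+1}=A/J_k\times_{A/(J_k,f)}A/f.$$
By induction and Lemma 2.5, $\alpha$ is $\operatorname{Ad}(u)$ on the first factor and $\operatorname{Ad}(u')$ on the second. The element $u^{-1}u'$ is a central unit of $A/(J_k,f)$. By Lemma 2.4(2), we may multiply $u$ by a central unit so that $u$ and $u'$ agree there. They then define the required unit modulo $J_{k+1}$.

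Now write $\alpha=\operatorname{Ad}(u)$ on $A/J_k$. The unit $u$ is central modulo $h^N$. By Lemma 2.4(2) with $f=h^N$, we may assume that $u=1+h^Nv$. Since $h$ is a nonzerodivisor in $A/J_k$, we obtain $\delta=\operatorname{ad}(v)$ on $A/(J_k,h)=D_n(\mathbf Z/p^k)$. Evaluating on the generators gives $v_{ab}\in\mathbf Z_p$ with
$$a_i(c_{ab}-v_{ab})\in p^k\mathbf Z_p,\qquad b_i(c_{ab}-v_{ab})\in p^k\mathbf Z_p\qquad\text{for all } i.$$
For fixed $(a,b)\ne0$ and large $k$, this forces $c_{ab}\in\mathbf Z_p$. $\square$

### 3.2.

For the rest of Section 3, let $R=\mathbf Z_p$ with $p$ odd. The shear $T_F$ is conjugation by $\exp(-F)$. We lift it by correcting the exponential.

Let $\phi$ be the substitution $q\mapsto q^p$. We use the element
$$d=\sum_{a\in\mathbf Z_p,\ a^p=a}q^a\in\Lambda,$$
which is called $\tilde p$ in [BL]. It vanishes at a primitive $p$-th root of unity and equals $p$ at $q=1$. So it is $[p]$ times a unit, and $\nu=(q^p-1)/d$ is $h$ times a unit.

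With $\hbar=\log q$ we have $d\equiv p\pmod{\hbar^{p-1}}$. Write $1-p/d=\sum_{j\ge p-1}f_j\hbar^j$ with $f_j\in K$. For $k\ge1$ put
$$\epsilon_k^\circ=p^{-k}\,\phi^{k-1}(1-p/d)=\sum_{j\ge p-1}p^{(k-1)j-k}f_j\,\hbar^j.$$
Only indices $j\ge2$ occur, so the coefficient of each fixed power of $h$ in $\epsilon_k^\circ$ tends to zero $p$-adically as $k\to\infty$.

Define $\epsilon_k$ by deleting from the $h$-expansion of $\epsilon_k^\circ$ all terms whose coefficient lies in $p\mathbf Z_p$. Then
$$\epsilon_k\in h^{p-1}K[[h]],\qquad \epsilon_k-\epsilon_k^\circ\in p\Lambda,\qquad \epsilon_k\to0\ \ h\text{-adically}.$$
Put $\epsilon_0=1$. For $F\in\mathbf Z_p[x]$ and a variable $z$, define
$$e(F)=\exp\sum_{k\ge1}\epsilon_kF(x_1^{p^k},\dots,x_n^{p^k}),\qquad r(z)=\exp\sum_{k\ge0}(q^{p^k}-1)\epsilon_kz^{p^k}.$$
Thus $e(F)\in1+h^{p-1}K[x][[h]]$, $e(F+F')=e(F)e(F')$ and $r\in1+hzK[z][[h]]$.

For $\zeta$ of order $m=p^k$, put $\kappa=-p\,\nu(\zeta^{m/p})$, where $\nu$ is regarded as a function of $q$. Both $\kappa$ and $\pi^m$ have $p$-adic valuation $p/(p-1)$.

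**Lemma 3.2.** *We have $r\in1+hz\,\mathbf Z_p[z][[h]]$. At $q=\zeta$,*
$$\prod_{j=0}^{m-1}r(\zeta^jz)=\exp(\kappa z^m).$$

*Proof.* Write $\log r=\sum_l b_lz^{p^l}/p^l$. Then $b_0=q-1$, and for $l\ge1$
$$b_l\in(q^{p^l}-1)-p\,\phi^{l-1}(\nu)+p^{l+1}(q^{p^l}-1)\Lambda. \tag{2}$$
Hence $b_l\in\Lambda$ and $b_l\equiv\phi(b_{l-1})\pmod{p^l}$. By the Dieudonné–Dwork lemma, these congruences imply that $\exp\sum b_lz^{p^l}/p^l$ lies in $\Lambda[[z]]$. This proves the first assertion.

In $\mathcal O[1/p][[z]]$, the logarithm of the product is $\sum_{l\ge k}p^{k-l}b_l(\zeta)z^{p^l}$. By (2), $b_k(\zeta)=\kappa$, and $b_l(\zeta)=-p\,\nu(1)=0$ for $l>k$. $\square$

We can now define the coordinates of Theorem 1.1. Put
$$P_i=\frac{\log\Gamma_i}{\kappa X_i}=\frac{\pi^m}{\kappa}\,Y_i\sum_{j\ge1}\frac{(-\pi^mX_iY_i)^{j-1}}{j}. \tag{3}$$
The last sum converges in $\mathcal O\langle X_iY_i\rangle$ and is $1$ modulo $\pi$. Therefore
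$$Z_\zeta=\mathcal O\langle X,P\rangle,\qquad\mathcal O\langle X_iY_i\rangle=\mathcal O\langle X_iP_i\rangle.$$

**Proposition 3.3.** *The automorphism $\operatorname{Ad}(e(F)^{-1})\circ T_F$ of $W$ preserves $A$. On every $Z_\zeta$ it acts by $X_i\mapsto X_i$ and $P_i\mapsto P_i+(\partial F/\partial x_i)(X)$.*

*Proof.* By additivity we may take $F=cx^a$ with $c\in\mathbf Z_p$. The automorphism is $u\mapsto E^{-1}uE$ for the formal function $E=e(F)\exp(F)$. It fixes $x_i$ and sends $\gamma_i$ to $\rho_i\gamma_i$, where
$$\rho_i=\frac{\gamma_i(E)}{E}=\exp\Big(c\sum_{k\ge0}(q^{a_ip^k}-1)\epsilon_kx^{p^ka}\Big)=\prod_{j=0}^{a_i-1}r(q^jx^a)^c .$$
By Lemma 3.2, $\rho_i\in1+hx_i\mathbf Z_p[x][[h]]$. So the image $y_i+\frac{\rho_i-1}{hx_i}\gamma_i$ of $y_i$ lies in $A$. The inverse automorphism is obtained from $-F$, so $A$ is preserved.

At $q=\zeta$, the image of $\Gamma_i$ is
$$(\rho_i\gamma_i)^m=\prod_{j=0}^{a_im-1}r(\zeta^jx^a)^c\cdot\Gamma_i=\exp(\kappa\, c\,a_iX^a)\,\Gamma_i.$$
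Taking logarithms and dividing by $\kappa X_i$ gives the formula. $\square$

### 3.3.

Next we lift the Fourier transform. Let $n=1$ and drop the indices.

**Proposition 3.4.** *There is $U(\theta)\in1+h^{p-1}K[\theta][[h]]$ with $U(0)U(-1)=1$ such that $\beta=\operatorname{Ad}(U)\circ S$ preserves $A$ and acts on every $Z_\zeta$ by $X\mapsto P$, $P\mapsto-X$.*

*Proof.* Let $E=e(x)\exp(x)$. Since $\gamma(E)=r(x)E$, the space $M=\mathbf Z_p[x][[h]]\,E$ is an $A$-module. Its reduction is $\mathbf Z_p[x]\exp(x)$. This is free over $\mathbf Z_p[\theta]$ on $\exp(x)$, because $\theta^j\exp(x)$ is $\exp(x)$ times a monic polynomial of degree $j$. Hence $M$ is free on $E$ over the commutative subalgebra $A^0=\mathbf Z_p[xy][[h]]$.

As $yE\equiv E\pmod h$, there is $v\in1+hA^0$ such that $\eta=vy$ satisfies
$$\eta E=E.$$
Write $\eta=f(\theta)\partial$ with $f\in1+hK[\theta][[h]]$. Since $E\equiv\exp(x)\pmod{h^{p-1}}$, we have $f\equiv1\pmod{h^{p-1}}$. Solving for $\log U$ coefficient by coefficient, we find a unique $U\in1+h^{p-1}K[\theta][[h]]$ with
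$$U(\theta)/U(\theta+1)=f(\theta),\qquad U(0)U(-1)=1.$$

Then $\beta(x)=U\partial U^{-1}=\eta$. Also $\beta(\theta)=-\theta-1$, so $\beta(\gamma)=(q\gamma)^{-1}$ and $\beta(xy)=-yx\,(q\gamma)^{-1}$. Since $W$ is a domain, it follows that
$$\beta(y)=-x\,(q\gamma v)^{-1}\in A.$$
Thus $\beta(A)\subset A$. Equality holds because $\beta$ is an automorphism modulo $h$.

Now put $q=\zeta$. Give $x$ weight $1$ and $y$ weight $-1$. The element $\beta(X)=\eta^m$ is central of weight $-m$. By (3), it equals $P\cdot\varphi(XP)$ for some $\varphi\in\mathcal O\langle z\rangle$.

Consider the module $M/\Phi_m(q)=\mathcal O\langle x\rangle E$. By Lemma 3.2, $\Gamma$ acts on it by $\exp(\kappa X)$, so $P$ acts by $1$. The equation $\eta^mE=E$ therefore gives $\varphi(X)=1$. Thus $\beta(X)=P$. Finally, $\beta(\Gamma)=\Gamma^{-1}$ gives $\beta(XP)=-XP$, and so $\beta(P)=-X$. $\square$

### 3.4.

Let $n$ be arbitrary again. The group $(1+hW)\rtimes G_n(R)$ acts on $W$, the first factor by conjugation. Let $\mathcal N$ be the stabilizer of $A$. It contains the normal subgroup $\mathcal I=1+hA$ and the central subgroup $\mathcal C=1+hK[[h]]$. Propositions 3.3 and 3.4 give a homomorphism
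$$\lambda:\mathcal F_n(\mathbf Z_p)\to\mathcal N,\qquad T_F\mapsto e(F)^{-1}\cdot T_F,\qquad S_i\mapsto U(\theta_i)\cdot S_i.$$
For every word $w$, the element $\lambda(w)$ acts on $\mathcal O\langle X,P\rangle$ as $w$ acts on $\mathbf Z_p[x,\xi]$.

Let $w$ be a relation. Theorem 2.3 gives $\lambda(w)\in1+hW$, and Proposition 3.1 then gives $\lambda(w)\in\mathcal I\mathcal C$. We obtain a homomorphism
$$\sigma:\mathcal R_n(\mathbf Z_p)\to Q:=\mathcal I\mathcal C/\mathcal I=(1+hK[[h]])/(1+h\Lambda).$$
It is invariant under conjugation by $\mathcal F_n(\mathbf Z_p)$ and compatible with adding variables. The group $Q$ is a $\mathbf Z_p$-module, so it is uniquely $2$-divisible. We will show that $\sigma$ is trivial.

**Lemma 3.5.** *If $w(t)\in\mathcal R_n(\mathbf Z_p[t])$, then $\sigma(w(0))=\sigma(w(1))$.*

*Proof.* Regard $w(t)$ as an element of $\mathcal F_{n+1}(\mathbf Z_p)$, with $t=x_{n+1}$. It fixes all coordinates except possibly $\xi_{n+1}$. It preserves the contact form, so it fixes $\xi_{n+1}$ too and is a relation. Write $\lambda(w(t))=uc$ with $u\in1+hA_{n+1}(\mathbf Z_p)$ and $c\in\mathcal C$.

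By construction $\lambda(w(t))$ lies in $D_n(K)[t][[h]]$. So the expansion of $u$ does not involve $y_{n+1}$, and its values at $t=0$ and $t=1$ lie in $1+hA_n(\mathbf Z_p)$. Both values of $t$ satisfy $t^p=t$, so evaluation at them commutes with $F\mapsto e(F)$, and hence with $\lambda$. Thus $\sigma(w(0))$ and $\sigma(w(1))$ are both the class of $c$. $\square$

For $i\ne j$ and $a\in\mathbf Z_p$, put $L_{ij}(a)=S_jT_{ax_ix_j}S_j^{-1}$. This word acts as the linear change of variables $x_j\mapsto x_j-ax_i$. The word $S_i^2$ acts as the change of variables $x_i\mapsto-x_i$.

**Lemma 3.6.** *If a relation $w$ is a product of words $L_{ij}(a)$ and $S_i^{\pm2}$, then $\sigma(w)=1$.*

*Proof.* The group $(1+hW)\rtimes\operatorname{GL}_n(\mathbf Z_p)$ acts on $K[x][[h]]$. We claim that the lifts of these words fix the function $1$.

For $\lambda(S_i^2)=U(\theta_i)U(-\theta_i-1)\cdot S_i^2$, this is the condition $U(0)U(-1)=1$. For the other words we have
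$$\lambda(L_{ij}(a))=U(\theta_j)\cdot S_j\big(e(ax_ix_j)\big)^{-1}\cdot L_{ij}(a)\cdot U(\theta_j)^{-1}.$$
The second factor is a series in $x_i\partial_j$ with constant term $1$. So the two middle factors fix $1$, while the outer factors multiply it by inverse scalars. This proves the claim.

If $\lambda(w)=uc$ with $u\in\mathcal I$ and $c\in\mathcal C$, it follows that $c^{-1}=u(1)\in\mathbf Z_p[x][[h]]$. Hence $c\in1+h\Lambda$. $\square$

Let $\mathcal F_n^{\rm lin}$ be the subgroup generated by the $S_i$ and by the $T_F$ with $F$ a quadratic form. The next proof uses the four-squares device familiar from Zarhin's trick.

**Lemma 3.7.** *The map $\sigma$ is trivial on the relations in $\mathcal F_n^{\rm lin}$.*

*Proof.* We may assume that $n\ge2$. The group $\lambda(\mathcal F_n^{\rm lin})\mathcal I\mathcal C/\mathcal I$ is a central extension of $\operatorname{Sp}_{2n}(\mathbf Z_p)$ by $Q$. Let $o_n\in H^2(\operatorname{Sp}_{2n}(\mathbf Z_p),Q)$ be its class, all groups being regarded as discrete. Lifts in disjoint sets of variables commute. So the diagonal embedding $\Delta:\operatorname{Sp}_{2n}\to\operatorname{Sp}_{8n}$ satisfies $\Delta^*o_{4n}=4o_n$.

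Since $p$ is odd, $\mathbf Z_p^4$ with the sum of squares is a direct sum $I\oplus I'$ of two totally isotropic submodules. Let $V=\mathbf Z_p^{2n}$. Then $V\otimes I$ and $V\otimes I'$ are complementary Lagrangians in $V^4$. The diagonal action preserves them and has determinant $1$ on each. Thus $\Delta$ is conjugate in $\operatorname{Sp}_{8n}(\mathbf Z_p)$ to a homomorphism into the group $\operatorname{SL}_{4n}(\mathbf Z_p)$ of linear changes of variables. That group is generated by the $L_{ij}(a)$, so by Lemma 3.6 the extension splits over it. Hence $4o_n=0$, and so $o_n=0$.

Comparing $\lambda$ with a splitting, we obtain a homomorphism $\chi:\mathcal F_n^{\rm lin}\to Q$ that agrees with $\sigma$ on relations. By Lemma 3.6, $\chi(S_i)^4=1$, so $\chi(S_i)=1$.

Let $g=L_{ij}(-a)$ and let $F$ be a quadratic form. The word $gT_{tF}g^{-1}T_{-t\,g(F)}$ is a relation over $\mathbf Z_p[t]$ and is trivial at $t=0$. Lemma 3.5 gives $\chi(T_{g(F)-F})=1$. For $F=x_ix_j$ and $F=x_j^2$, the differences $g(F)-F$ are $ax_i^2$ and $2ax_ix_j+a^2x_i^2$. These generate the additive group of quadratic forms. Hence $\chi=1$. $\square$

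**Proposition 3.8.** *The map $\sigma$ is trivial. Thus $\lambda$ induces a homomorphism $\widehat G_n(\mathbf Z_p)\to\mathcal N/\mathcal I$.*

*Proof.* Let $B$ be $\mathbf Z_p$ or $\mathbf Z_p[t]$, and let automorphisms $g$ of $B[x,\xi,s]$ act on points $o\in B^{2n+1}$ by $o\mapsto o\circ g^{-1}$. Put $S=S_1\cdots S_n$. The words $T_\ell\,S\,T_{\ell'}S^{-1}$, with $\ell$ affine and $\ell'$ linear, act on $(x,\xi)$ by translations. Exactly one of them carries the origin to a given point $o$. Call it $\tau_o$. Its formation commutes with specializing $t$, and $\tau_0=1$.

Let $g$ be a generator and let $o$ have $x$-coordinate $a$. If $g=S_i^{\pm1}$, put $g_o=g$. If $g=T_F$, put $g_o=T_{F_o}$, where $F_o$ is $F(a+x)$ with its terms of degree at most $1$ removed. Both $g_o$ and $\tau_{go}^{-1}\,g\,\tau_o$ fix the origin, and they act in the same way on $(x,\xi)$. So
$$g_o^{-1}\,\tau_{go}^{-1}\,g\,\tau_o \tag{4}$$
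is a relation. Starting over $\mathbf Z_p$, replace $o$ by $to$ and $F$ by $tF$. This gives a relation over $\mathbf Z_p[t]$ that is the trivial word at $t=0$. By Lemma 3.5, (4) lies in $\ker\sigma$.

Now let $w=g_l\cdots g_1$ be any relation. Put $o_j=g_j\cdots g_1(0)$, so that $o_0=o_l=0$. Modulo the normal subgroup $\ker\sigma$ of $\mathcal F_n(\mathbf Z_p)$, we have
$$w=(\tau_{o_l}^{-1}g_l\tau_{o_{l-1}})\cdots(\tau_{o_1}^{-1}g_1\tau_{o_0})\equiv(g_l)_{o_{l-1}}\cdots(g_1)_{o_0}.$$
So we may assume that every $F$ occurring in $w$ lies in the ideal $(x_1,\dots,x_n)^2$.

Replace each such $F$ by $t^{-2}F(tx)$ to obtain a word $w(t)$ over $\mathbf Z_p[t]$. Over $\mathbf Z_p[t^{\pm1}]$, its action is conjugate to that of $w$ under the scaling $(x,\xi,s)\mapsto(tx,t\xi,t^2s)$. Hence $w(t)$ is a relation. We have $w(1)=w$ and $w(0)\in\mathcal F_n^{\rm lin}$, so Lemmas 3.5 and 3.7 give $\sigma(w)=1$. $\square$

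## 4. Main results

### 4.1.

Assume that $1/2\in R$, and define $\mathcal N$, $\mathcal I$ and $\mathcal C$ over $R$ as in Section 3.4. A subscript $p\in\Sigma$ denotes the corresponding object over $\mathbf Z_p$.

**Lemma 4.1.** *Let $R\subset\mathbf Q$, and let $U_p\in1+h^{p-1}W_p$ be given for each $p\in\Sigma$. There is $V\in1+hW$ with $V\in\mathcal I_pU_p$ for all $p\in\Sigma$. It is unique up to left multiplication by $\mathcal I$. If all $U_p$ are scalars, $V$ can be chosen scalar.*

*Proof.* Expansion in the monomials $x^ay^b$ shows that an element of $W$ lies in $A$ if and only if it lies in $A_p$ for every $p\in\Sigma$. This gives uniqueness.

Suppose that $V_N\in1+hW$ satisfies
$$U_pV_N^{-1}\in\mathcal I_p\,(1+h^Nv_p+h^{N+1}W_p)$$
for all $p$, with $v_p\in D_n(\mathbf Q_p)$. We can start with $V_1=1$. For almost all $p$, both $U_p$ and $V_N$ lie in $\mathcal I_p$ modulo $h^{N+1}$, and then we take $v_p=0$.

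Since $\mathbf Q/R=\bigoplus_{p\in\Sigma}\mathbf Q_p/\mathbf Z_p$, there is $v\in D_n(\mathbf Q)$ with $v-v_p\in D_n(\mathbf Z_p)$ for all $p\in\Sigma$. Then $V_{N+1}=(1+h^Nv)V_N$ satisfies the condition for $N+1$. Each $\mathcal I_p$ is $h$-adically closed, so the limit $V$ is as required. The scalar case is the same argument with $n=0$. $\square$

**Theorem 4.2.** *If $1/2\in R$, the group $G_n(R)$ has a coherent lift with the following property. For every $p\in\Sigma$ and every $\zeta\ne1$ of $p$-power order, $\alpha_g$ acts on $Z_\zeta=\mathcal O\langle X,P\rangle$ by $g^{\rm cl}$. A lift $\alpha_g$ with this property is unique up to $\operatorname{Ad}(1+hA)$.*

*Proof.* Uniqueness is Proposition 3.1.

We first construct a homomorphism $\lambda:\widehat G_n(R)\to\mathcal N/\mathcal I$. For $R=\mathbf Z_p$ this is Proposition 3.8. Let $R\subset\mathbf Q$, and let $w\in\mathcal F_n(R)$ have image $g\in G_n(R)$. We have $\lambda_p(w)=U_p\cdot g$ with $U_p\equiv1\pmod{h^{p-1}}$, since this holds for the generators. Take $V$ as in Lemma 4.1. Then $V\cdot g$ preserves every $A_p$, and therefore preserves $A$. Let $\lambda(w)$ be its class in $\mathcal N/\mathcal I$. By the uniqueness in Lemma 4.1, $\lambda$ is a homomorphism, and by Proposition 3.8 it kills the relations.

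For a constant $c$ we have $\lambda_p(T_c)=e_p(1)^{-c}$. The group $1+h\mathbf Z_p[[h]]$ is stable under powers with exponent in $\mathbf Z_p$. So in both cases, using the scalar part of Lemma 4.1 when $R\subset\mathbf Q$, there is $u\in\mathcal C$ with $\lambda(T_c)=u^c\,\mathcal I$ for all $c\in R$. Here $u^c=\exp(c\log u)$.

Form the group
$$\widehat{\mathcal E}=\{(a,g)\in\mathcal N\times\widehat G_n(R):\ a\,\mathcal I=\lambda(g)\}.$$
It acts on $A$ through $\mathcal N$. Its central subgroup $\{(u^c,T_c)\}_{c\in R}$ acts trivially and meets $\mathcal I$ trivially. By (1), the quotient $\mathcal E$ is an extension
$$1\to\mathcal I\to\mathcal E\to G_n(R)\to1.$$
The action of $\mathcal E$ on $A$ restricts to $\operatorname{Ad}$ on the subgroup $\mathcal I$, and it induces the conjugation action of $\mathcal E$ on $\mathcal I\subset A$.

Choose preimages $\tilde g\in\mathcal E$. Let $\alpha_g$ be the action of $\tilde g$, and define $u_{g,g'}$ by $\tilde g\,\tilde g'=u_{g,g'}\,\widetilde{gg'}$. Associativity in $\mathcal E$ is the coherence equation. The action on $Z_\zeta$ is that of $\lambda_p$, because $\mathcal I_p$ acts trivially on centers. $\square$

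By Remark 2.2, this proves Theorem 1.1. Corollary 1.2 follows from the last paragraph of Section 2.3.

### 4.2. The full automorphism group

The shear $T_F$ is defined over $\mathbf Z$ as soon as $dF$ is integral, even if $F$ is not. Such shears give the obstruction. Put
$$\psi=T_{x_1^{2p}/2p}:\ \partial_1\mapsto\partial_1+x_1^{2p-1},$$
and let $\iota$ be the automorphism that changes the signs of all $x_i$ and $\partial_i$.

**Theorem 4.3.** *Let $p$ be an odd prime. In each of the following cases, the subgroup $H\subset\operatorname{Aut}(D_n(\mathbf Z_p))$ has no outer lift.*

1. *$(p-1)(n-1)\ge4$, and $H$ is generated by $\iota$, $\psi$ and the linear changes of variables $\operatorname{SL}_n(\mathbf Z)$.*
2. *$n=1$, $p\ge7$, and $H$ is generated by $\iota$, $\psi$, $T_{x^2/2}$ and the change of variables $x\mapsto2x$.*

*Proof.* Suppose that there is an outer lift, and let $\zeta$ have order $p$. Inner automorphisms fix the center, so $H$ acts on $Z_\zeta$. This action lifts the natural one on $\mathbf F_p[X,Y]=\mathbf F_p[x^p,\partial^p]\subset D_n(\mathbf F_p)$.

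The elements $(X_i-\iota X_i)/2$ and $(Y_i-\iota Y_i)/2$ reduce to $X_i$ and $Y_i$. So they are coordinates on $Z_\zeta$, and $\iota$ changes their signs. The ideal $\mathfrak a$ that they generate is also generated by the $(-1)$-eigenspace of $\iota$. As $\iota$ is central in $H$, this ideal is $H$-stable. We obtain a representation
$$\varrho:H\to\operatorname{GL}(\mathfrak a/\mathfrak a^2)\cong\operatorname{GL}_{2n}(\mathcal O),$$
whose reduction $\bar\varrho$ is the linear part at the origin of the action on $\mathbf F_p[X,Y]$.

In characteristic $p$ we have Jacobson's formula $(\partial+f)^p=\partial^p+f^p+f^{(p-1)}$. It gives
$$\psi(Y_1)=Y_1+X_1^{2p-1}-X_1.$$
So $\bar\varrho(\psi)$ is the nontrivial transvection $Y_1\mapsto Y_1-X_1$. We show that this is impossible, working over $\overline{\mathbf Q}_p$.

*Case (1).* Let $L$ be the additive group generated by the $\operatorname{SL}_n(\mathbf Z)$-orbit of $x_1^{2p}/2p$. By Zariski density, the space of forms of degree $2p$ is absolutely irreducible under every subgroup of finite index in $\operatorname{SL}_n(\mathbf Z)$. In particular $L$ is a full lattice in it.

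The operators $\varrho(T_F)$ with $F\in L$ commute. The logarithms of their unipotent parts define an equivariant linear map from the forms of degree $2p$ onto a space of commuting nilpotent matrices. Such a space is strictly triangular in some basis, so its dimension is at most $n(2n-1)$. For $n\ge2$ we have
$$\binom{2p+n-1}{2p}\ge\binom{n+5}{6}>n(2n-1).$$
By irreducibility the map is zero. Hence $L$ acts diagonalizably, through a set $\Xi$ of at most $2n$ characters that is permuted by $\operatorname{SL}_n(\mathbf Z)$.

Each character in $\Xi$ is fixed by a subgroup of finite index. The coinvariants of that subgroup in $L$ are finite, so the character has finite order. The order is a power of $p$, since $\bar\varrho(\psi)$ and its conjugates are unipotent. So the action on $\Xi$ factors through $\operatorname{SL}_n(\mathbf Z/p^j)$ for some $j\ge1$.

Under our hypothesis this group is perfect, and it is an extension of the simple group $\operatorname{PSL}_n(\mathbf F_p)$ by a solvable group. Every nontrivial quotient therefore surjects onto $\operatorname{PSL}_n(\mathbf F_p)$ and has order divisible by $p^{n(n-1)/2}$. But
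$$v_p\big((2n)!\big)<\frac{2n}{p-1}\le\frac{n(n-1)}2.$$
So the action on $\Xi$ is trivial, and $\varrho(\psi)$ commutes with $\varrho(\operatorname{SL}_n(\mathbf Z))$. This is false modulo $\pi$: the transvection $Y_1\mapsto Y_1-X_1$ does not commute with the change of variables $x_1\mapsto x_2$, $x_2\mapsto-x_1$.

*Case (2).* The images of $T_{x^2/2}$ and $\psi$ in $\operatorname{PGL}_2(\overline{\mathbf Q}_p)$ commute. They are nontrivial, since both matrices reduce to nontrivial transvections. Conjugation by $x\mapsto2x$ raises them to the powers $N=4$ and $N=4^p$ respectively.

For either element, the ratio $\mu$ of the eigenvalues therefore satisfies $\mu^N=\mu^{\pm1}$. Since $N\equiv4\pmod p$ and $p\ge7$, $\mu$ is a root of unity of order prime to $p$. It reduces to $1$, so $\mu=1$.

Thus the two images are commuting nontrivial unipotent elements, and their logarithms are proportional. A single conjugation cannot multiply one logarithm by $4$ and the other by $4^p$. $\square$

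*Proof of Theorem 1.3.* Choose $p\ge7$ in $\Sigma$. The group in Theorem 4.3(1) is defined over $\mathbf Z$, and the group in (2) is defined over $\mathbf Z[1/2]$. By restriction and base change, an outer lift of $\operatorname{Aut}(D_n(R))$ would give an outer lift of the relevant group over $\mathbf Z_p$. $\square$

**Remark 4.4.** Each single element of these groups $H$ does lift to $A_n(\mathbf Z_p)$. Indeed, $\psi$ lifts to $y_1\mapsto y_1+x_1^{2p-1}\gamma_1$, and the other generators lift by Theorem 4.2. The obstruction lies in the relations. Theorem 4.3 also shows that in Theorem 1.1 the integrality of $F$ cannot be weakened to the integrality of $dF$.
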